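# Higgs and Fermion Mass Bounds in General Supersymmetric Four Generation Scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fourth generation raises the upper bound on the lightest Higgs boson mass in the MSSM, but its Yukawa couplings run into Landau poles. Extra matter has been proposed as a cure. We prove that at one loop additional chiral multiplets and superpotential couplings can postpone a Landau pole only through their effect on the gauge couplings, and we bound that effect. This gives closed-form limits for every supersymmetric theory with the Standard Model gauge group. For $M_{susy}=1$ TeV and perturbativity up to the unification scale, the running masses of the fourth generation quarks obey $\sqrt{m_Tm_B}<138$ GeV, which is optimal to within 5%. We also obtain a sharp bound on the Yukawa sum that raises the Higgs mass, valid for any number of chiral or vector-like generations. The Yukawa bounds are extended to two-loop running.

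## I. Introduction

The Higgs boson mass and the number of generations are tied together by radiative corrections, so that a limit on either tests the theories built on the other. Dooling, Kang and Kang [1] found that the vacuum stability bound of the Standard Model (SM), about 134 GeV in their analysis, exceeds the MSSM upper bound on $M_H$ at small $\cos^22\beta$. They closed this gap with a fourth generation $(T,B,N,E)$, and noted that perturbative unification of the resulting MSSM4 requires lepton masses $M_L<110$ GeV. Higgs data have since excluded the minimal four generation SM [2]. That argument depends on the Higgs sector [3], just as direct searches depend on the decay modes.

Perturbativity gives an independent test. For the minimal field content it was studied analytically in [4] and numerically in [5,6,7], and it leaves room only for quark masses near 100 GeV [6]. Whether a larger theory can do better has been examined model by model. Ref. [8] reported that vector-like doublets and quarks keep $M_T\ge220$ GeV and $M_B\ge190$ GeV perturbative up to the unification scale. The general Higgs mass bounds of [9] treat singlets and triplets, and use the observation that further couplings enter the relevant beta functions with a positive sign. They take extra doublets to be decoupled from the quarks and leave out the Yukawa couplings of extra generations. Vector-like generations have been treated in specific models [10].

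In this work we remove the restrictions on matter content, superpotential, flavor mixing and thresholds. The sign of a beta function is not enough for this purpose, because off-diagonal anomalous dimensions rotate the Yukawa couplings into one another. We show instead that the flow of the wave function matrix preserves the ordering of Hermitian matrices. The comparison argument is of a standard type [11], and it is known that spectator matter raises the infrared fixed points of Yukawa couplings [12,13]. To our knowledge the resulting comparison between theories, and the bounds that follow from it, are new.

We first establish the comparison. We then bound $M_H$, and finally the masses of the fourth generation.

## II. Wave Function Approach

Consider an $N=1$ theory with gauge group $SU(3)\times SU(2)\times U(1)_Y$ between $M_{susy}$ and a cutoff $\Lambda$. Put $t=\ln(\mu/M_{susy})$ and $\ell=\ln(\Lambda/M_{susy})$. The chiral multiplets and the renormalizable superpotential are arbitrary. Heavy multiplets have supersymmetric masses, possibly from singlet expectation values, and are decoupled at tree level at arbitrary scales. We call the theory *perturbative* if no gauge or Yukawa coupling diverges for $t<\ell$. We use one-loop renormalization group equations (RGE) until the end of this section.

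The superpotential is not renormalized. We may therefore keep its cubic form $Y$ fixed and put all the running into the kinetic matrix $Z(t)$, which is positive and gauge invariant, with $Z(0)=1$. If $V$ is the space of active fields, the RGE [14] read

$$
8\pi^2\frac{dZ}{dt}=-A_V(Z)+2cZ,\qquad 
\phi^\dagger A_V(Z)\phi=\frac12\sum_{j,k}|Y(\phi,e_j,e_k)|^2 . \tag{1}
$$

Here $\{e_j\}$ is any $Z$-orthonormal basis of $V$, and $c=\sum_ig_i^2C_i$ with $C_i$ the quadratic Casimirs. As in [1], $g_1$ is the hypercharge coupling.

At a threshold the light fields span the kernel of the heavy mass matrix. The heavy fields, once eliminated, are at least quadratic in the light ones and generate only operators of dimension five or more. Hence $V(t)$ grows with $t$, and $Y$ and $Z$ below a threshold are the restrictions of $Y$ and $Z$ above it. This includes any mixing of quarks or Higgs doublets with heavy states.

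Now choose a gauge invariant subspace $S\subset V(0)$ and functions $\hat g_i(t)\ge g_i(t)$, continuous on $[0,\ell)$. The *reference model* contains only the fields in $S$, with their mutual Yukawa couplings and the prescribed gauge couplings $\hat g_i$:

$$
8\pi^2\frac{d\hat Z}{dt}=F(\hat Z)\equiv-A_S(\hat Z)+2\hat c\hat Z,\qquad \hat Z(0)=1 . \tag{2}
$$

This is only a system of differential equations, so $S$ need not be anomaly free.

**Comparison principle.** *If the full theory is perturbative, then $\hat Z(t)\ge Z(t)|_S$ for all $t<\ell$. In particular, no reference model has a Yukawa Landau pole below $\Lambda$.*

To prove this, let $X=Z|_S$. It is positive and continuous, also across thresholds. Extend an $X$-orthonormal basis of $S$ to a $Z$-orthonormal basis of $V$. Dropping the terms of (1) that contain the added vectors gives $A_V(Z)|_S\ge A_S(X)$. Since $\hat c-c\ge0$ commutes with $X$,

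$$
8\pi^2\,dX/dt\le F(X). \tag{3}
$$

Next, $F$ is increasing on gauge invariant positive matrices. Indeed, if $X_1\le X_2$, take a basis that is orthonormal for $X_1$ and orthogonal for $X_2$. Normalizing it with $X_2$ divides each term of (1) by a number not less than one, so $A_S(X_2)\le A_S(X_1)$. Also $\hat c(X_2-X_1)\ge0$.

On a compact interval where $\hat Z$ exists and is positive, let $\delta(t)$ be the smallest non-negative number with $X\le\hat Z+\delta$. Monotonicity and the smoothness of $F$ give, for some constant $C$,

$$
F(X)-F(\hat Z)\le F(\hat Z+\delta)-F(\hat Z)\le C\delta .
$$

Subtracting (2) from (3) and integrating, we find $8\pi^2\delta(t)\le C\int_0^t\delta\,dt'$. Gronwall's lemma gives $\delta=0$. Thus $\hat Z$ is bounded below by $X>0$, and it is bounded above because $8\pi^2d\hat Z/dt\le2\hat c\hat Z$. The solution therefore continues to all $t<\ell$, which completes the proof.

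It remains to control the gauge couplings. The function $w_i=8\pi^2/g_i^2$ obeys $dw_i/dt=-b_i(t)$, and each threshold can only increase $b_i$. So $w_i$ is concave and positive on $[0,\ell)$, and lies above the line $w_i(0)(1-t/\ell)$. In every perturbative theory we may thus take

$$
\hat g_i^2(t)=\frac{g_i^2(0)}{1-t/\ell}. \tag{4}
$$

All our Yukawa bounds follow from one inequality. Suppose that $x(t)$ is positive and finite on $[0,\ell)$, and that for positive constants $\kappa$ and $G$

$$
8\pi^2\frac{dx}{dt}\ge x\left(\kappa x-\frac{G}{1-t/\ell}\right). \tag{5}
$$

With $f=(1-t/\ell)^{G\ell/8\pi^2}$ this says $8\pi^2\,d(f/x)/dt\le-\kappa f$. Integrating up to $\ell$ and using $f/x>0$ gives

$$
\kappa\,x(0)\le K\equiv G+\frac{8\pi^2}{\ell}. \tag{6}
$$

Unless stated otherwise, $G=\frac{16}{3}g_3^2+3g_2^2+\frac{13}{9}g_1^2$ at $t=0$. This is the up-type quark coefficient, and it exceeds those of the down-type quarks and the leptons. We write $\hat G=G/(1-t/\ell)$.

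For numerical values we take $M_{susy}=1$ TeV, $\Lambda=2\times10^{16}$ GeV and $v=174.1$ GeV. At $M_{susy}$ we use $(g_1^2,g_2^2,g_3^2)=(0.133,\,0.42,\,1.19)$, which allows for a light fourth generation, and a running top mass $m_t\ge146$ GeV. Then

$$
\ell=30.63,\qquad G=7.80,\qquad K=10.38 .
$$

We now turn to two-loop running, still with tree-level matching. Let $\Gamma=(A_V-2c)/16\pi^2$ be the one-loop anomalous dimension in a canonical basis. The $\overline{\rm DR}$ results [14] can be written as

$$
16\pi^2\gamma=A_V-A_\Gamma-2c(1+\Gamma)+2\sum_i\frac{b_ig_i^4C_i}{16\pi^2},
$$

$$
\sigma_i\equiv-\frac{dw_i}{dt}=b_i+\frac{2C_i^{ad}b_ig_i^2}{16\pi^2}-\frac{2\,{\rm Tr}(\Gamma C_i)}{d_i}.
$$

Here $\phi^\dagger A_\Gamma\phi=\sum_{j,k}\Gamma_k|Y(\phi,e_j,e_k)|^2$ in an eigenbasis of $\Gamma$. The adjoint representation has Casimir $C_i^{ad}$ and dimension $d_i$, and ${\rm Tr}\,C_i/d_i=b_i+3C_i^{ad}$.

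Suppose that $\|\Gamma\|\le\epsilon/2$ and $|b_i|g_i^2/16\pi^2\le\epsilon/2$ for all $t<\ell$, with $\epsilon<1$. Then

$$
16\pi^2\gamma\ge(1-\epsilon)A_V-2(1+\epsilon)c .
$$

The proof of the comparison principle goes through unchanged with these two factors inserted in $F$.

For the gauge couplings we have $|\sigma_i-b_i|\le\epsilon(b_i+4C_i^{ad})$. Since $b_i$ does not decrease, it follows for $t_1<t_2$ that

$$
\sigma_i(t_1)\le r\,\sigma_i(t_2)+D_i,\qquad r=\frac{1+\epsilon}{1-\epsilon},\qquad D_i=\frac{8\epsilon C_i^{ad}}{1-\epsilon}.
$$

Let $\bar\sigma$ and $\bar\sigma'$ be the means of $\sigma_i$ over $[0,t]$ and $[t,\ell]$. Then $\bar\sigma\le r\bar\sigma'+D_i$ and $t\bar\sigma+(\ell-t)\bar\sigma'\le w_i(0)$. If $\bar\sigma>D_i$, both means are at least $(\bar\sigma-D_i)/r$. In all cases, therefore, $\bar\sigma\le D_i+rw_i(0)/\ell$.

The strong coupling has the largest $D_i/w_i(0)$. So (4) is an upper bound for all three couplings once $\ell$ is replaced by $\ell_\epsilon\le\ell$, and (6) holds with $K$ replaced by $K_\epsilon$, where

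$$
\frac{8\pi^2}{\ell_\epsilon}=r\,\frac{8\pi^2}{\ell}+\frac{24\,\epsilon\,g_3^2(0)}{1-\epsilon},\qquad 
K_\epsilon=\frac{(1+\epsilon)G+8\pi^2/\ell_\epsilon}{1-\epsilon}. \tag{7}
$$

This is a worst-case estimate. For $\epsilon=0.1$ it gives $K_\epsilon=16.6$.

## III. Bounds on $M_H$

Let $H_u$ and $H_d$ be the normalized combinations of the hypercharge $\pm\frac12$ doublets that carry the expectation values $v_u$ and $v_d$. In this section we assume matter parity. Any number of generations and mirror generations may be active at $M_{susy}$.

Take $S$ to consist of $H_u$ and all these quark and lepton multiplets. Every cubic coupling in $S$ then joins $H_u$ to a weak doublet and a weak singlet. The couplings form separate matrices $y$, one for each type of doublet, with color multiplicity $n=3$ or $1$.

Define $s_k=\sum n\,{\rm Tr}(yy^\dagger)^k$. In the reference model

$$
16\pi^2\frac{dy}{dt}=(3yy^\dagger+s_1-\hat G_y)\,y,
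$$

where each gauge coefficient satisfies $\hat G_y\le\hat G$. Hence

$$
8\pi^2\frac{ds_2}{dt}\ge2\,(3s_3+s_1s_2-\hat Gs_2).
$$

The Cauchy–Schwarz inequality gives $s_1s_3\ge s_2^2$, so that

$$
3s_3+s_1s_2\ge2\sqrt{3s_1s_2s_3}\ge\sqrt{12}\,s_2^{3/2}.
$$

Thus $x=\sqrt{s_2}$ obeys (5) with $\kappa=\sqrt{12}$, and

$$
\sum n\,{\rm Tr}(yy^\dagger)^2\le K^2/12\qquad\text{at }M_{susy}. \tag{8}
$$

The constant is sharp, since a single up-type quark with $y^2(t)=K/[6(1-t/\ell)]$ solves the reference equation and saturates (8). No collection of generations, chiral or vector-like, can exceed one quark at its fixed point.

The same bound holds for $H_d$. The couplings to the light doublet are $h_f=y_f\sin\beta$ or $y_f\cos\beta$, and so

$$
\Phi\equiv\sum_fn_fh_f^4\le\frac{K^2}{24}\,(1+\cos^22\beta)\qquad\text{at }M_{susy}. \tag{9}
$$

To convert (9) into a bound on $M_H$ we adopt the low energy setting of [1]. Below $M_{susy}$ the theory is the four generation SM with a Dirac $N$, and the quartic coupling has its MSSM boundary value. With the normalization $\lambda|H|^4$,

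$$
\lambda(M_{susy})\le\lambda_0\equiv\frac{g_1^2+g_2^2}{8}\cos^22\beta+\frac{\xi\,\Phi(M_{susy})}{16\pi^2}.
$$

Here $\xi=0$ corresponds to no threshold corrections and $\xi=3$ to maximal ones. The theory above $M_{susy}$ remains arbitrary.

Put $\Sigma=\sum_fn_fh_f^2$ and $G_{SM}=8g_3^2+\frac94g_2^2+\frac{17}{12}g_1^2$. The SM equations [15] imply

$$
16\pi^2\frac{d\lambda}{dt}\ge(4\Sigma-9g_2^2-3g_1^2)\lambda-2\Phi,\qquad 
16\pi^2\frac{d\Phi}{dt}\ge4(\Sigma-G_{SM})\Phi . \tag{10}
$$

In the first we dropped $24\lambda^2$ and the positive terms quartic in the gauge couplings. In the second we bounded each gauge coefficient by $G_{SM}$. We also dropped $6\,{\rm Tr}[(U-D)(U+D)(U-D)]\ge0$ and its lepton analogue, where $U=h_uh_u^\dagger$ and $D=h_dh_d^\dagger$.

Now run down over an interval $\Delta=\ln(M_{susy}/\mu)$. Choose constants such that, throughout the interval,

$$
p\ge\frac{G_{SM}}{4\pi^2},\qquad a\ge\frac{9g_2^2+3g_1^2}{16\pi^2},\qquad q\le\frac{\Sigma}{4\pi^2}.
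$$

The $\Sigma$ terms in (10) are removed by the same integrating factor in both inequalities. Integrating the second inequality and then the first gives

$$
\lambda(\mu)\le e^{(a-q)\Delta}\left[\lambda_0+\frac{\Phi(M_{susy})}{8\pi^2}\,\frac{e^{p\Delta}-1}{p}\right]. \tag{11}
$$

At leading logarithmic order $M_H^2=4v^2\lambda(\mu)$, and we take $\mu=173$ GeV, so that $\Delta=1.7545$. On this interval we use $g_3^2\le1.39$, $g_2^2\le0.43$, $g_1^2\le0.133$ and $\Sigma\ge3(146/174.1)^2$. These give $e^{(a-q)\Delta}=0.955$ and $(e^{p\Delta}-1)/p=2.33$. Combining (9) and (11),

$$
M_H^2\le(124\ {\rm GeV})^2(1+0.215\,\xi)(1+\cos^22\beta)+(90\ {\rm GeV})^2\cos^22\beta . \tag{12}
$$

The fourth generation masses and mixings have dropped out. Without threshold corrections, (12) lies below 134 GeV for $\cos^22\beta\le0.1$. At $M_{susy}=1$ TeV, therefore, the gap of [1] cannot be closed for all $\beta$ by a fourth generation that stays perturbative up to the unification scale, whatever heavy matter is added. Threshold corrections or a larger $M_{susy}$ are needed.

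## IV. Fourth Generation

Suppose now that the quark multiplets active at $M_{susy}$ are four chiral generations. Matter parity is not needed for the quark bound. The running masses at $M_{susy}$ are $m_f=y_fv_u$ or $y_fv_d$. They involve $v_u^2+v_d^2\le v^2$, where the inequality allows for expectation values in other representations.

Let $S$ consist of $H_u$, $H_d$, the two doublets containing $t_L$ and $T_L$, and the singlets $t^c$, $T^c$ and $B^c$. The only gauge invariant cubic couplings in $S$ are a $2\times2$ matrix $y_u$ and a two-component vector $y_d$. At $t=0$ the singular values of $y_u$ are $y_t$ and $y_T$, and

$$
|y_d|=\rho\,y_B,\qquad \rho^2=|V_{tB}|^2+|V_{TB}|^2 .
$$

The measured unitarity of the first two CKM rows [16] gives $\rho^2>0.97$. The reference equations are

$$
16\pi^2\frac{dy_u}{dt}=\left(3y_uy_u^\dagger+y_dy_d^\dagger+3\,{\rm Tr}\,y_uy_u^\dagger-\hat G\right)y_u,
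$$

$$
16\pi^2\frac{dy_d}{dt}=\left(3y_dy_d^\dagger+y_uy_u^\dagger+3|y_d|^2-\hat G_d\right)y_d,
$$

with $\hat G_d\le\hat G$. Let $z_1\ge z_2$ be the eigenvalues of $y_uy_u^\dagger$, and let $z_3=|y_d|^2$. Taking the determinant of $y_u$, and using $y_d^\dagger y_uy_u^\dagger y_d\ge z_2z_3$, we obtain

$$
8\pi^2\frac{d\ln(z_1z_2)}{dt}=9(z_1+z_2)+z_3-2\hat G,\qquad 
8\pi^2\frac{d\ln z_3}{dt}\ge6z_3+z_2-\hat G .
$$

For $x=(z_1z_2z_3)^{1/3}$, the inequality of arithmetic and geometric means gives

$$
8\pi^2\frac{d\ln x}{dt}\ge\frac{9z_1+10z_2+7z_3}{3}-\hat G\ge630^{1/3}x-\hat G .
$$

By (6), $z_1z_2z_3\le K^3/630$ at $t=0$. There $(\rho\,m_tm_Tm_B)^2=z_1z_2z_3\,v_u^4v_d^2$, and $v_u^4v_d^2\le\frac4{27}v^6$ for every $\beta$. Since $(630\cdot27/4)^{1/3}>16.2$, we arrive at

$$
\boxed{\ \bar m\equiv(\rho\,m_tm_Tm_B)^{1/3}\le v\,\sqrt{\frac{G+8\pi^2/\ell}{16.2}}\ } \tag{13}
$$

Our inputs give $\bar m\le139.4$ GeV, and therefore

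$$
\sqrt{m_Tm_B}<138\ {\rm GeV}. \tag{14}
$$

At least one quark of the fourth generation must be lighter than the top quark. With two-loop running and $\epsilon=0.1$, Eq. (7) gives $\bar m<177$ GeV.

Eq. (13) also limits the cutoff for heavier quarks. Whenever the denominator is positive,

$$
\ell\le\frac{8\pi^2}{16.2\,\bar m^2/v^2-G}.
$$

For $\rho=1$ and $m_T=m_B=m_Q$ this gives:

| $m_Q$ (GeV) | 150 | 200 | 300 | 500 |
|---|---|---|---|---|
| $\Lambda$ (GeV) is below | $4\times10^{11}$ | $4\times10^{6}$ | $4\times10^{4}$ | $5\times10^{3}$ |

To see that (14) is nearly optimal, add three $\mathbf 5+\bar{\mathbf 5}$ pairs without Yukawa couplings to the MSSM4 at $M_{susy}$. Keep only unmixed couplings $y_t$, $y_T$ and $y_B$. Then $(b_1,b_2,b_3)=(\frac{58}{3},6,2)$, and the gauge couplings diverge at $t=30.7$, $31.3$ and $33.2$, all beyond $\ell$.

Call the last of these values $\ell_3$. Since $g_i^2(t)\ge g_i^2(0)/(1-t/\ell_3)$, the quantities $8\pi^2(1-t/\ell_3)\,d\ln u_f/dt$ for $u_f=y_f^2(1-t/\ell_3)$ are at most

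$$
6u_t+3u_T-10.17,\qquad 3u_t+6u_T+u_B-10.17,\qquad u_T+6u_B-10.09 ,
$$

for $f=t,T,B$ respectively. Take $m_t=146$ GeV, $m_T=m_B=130$ GeV and $\sin^2\beta=0.635$. Then $(u_t,u_T,u_B)=(1.107,\,0.878,\,1.528)$ at $t=0$, and all three expressions are negative. They are non-decreasing in each $u_f$, so no $u_f$ can be the first to exceed its initial value. This model is perturbative, and its masses are within 5% of the bound for $\rho=1$, which is 136.2 GeV.

The model of [8] belongs to our class. Its masses violate (14) even if they are lowered by 20% to convert them to running masses. The conflict can be traced to its matching conditions. These add the couplings of two mixing doublets, $\lambda_{t'}\simeq\lambda^{(1)}_{t'}+\lambda_U$, whereas a canonically normalized light doublet has a coupling of at most $(\lambda_{t'}^{(1)\,2}+\lambda_U^2)^{1/2}$.

The leptons are treated in the same way. Assume matter parity and an unmixed doublet with a Dirac $N$. Let $S$ contain this doublet, $N^c$, $E^c$, $H_u$ and $H_d$. Then

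$$
8\pi^2\frac{d\ln y_N^2}{dt}=4y_N^2+y_E^2-3\hat g_2^2-\hat g_1^2,\qquad 
8\pi^2\frac{d\ln y_E^2}{dt}=4y_E^2+y_N^2-3\hat g_2^2-3\hat g_1^2 .
$$

So $x=y_Ny_E$ obeys (5) with $\kappa=5$ and with $G$ replaced by $3g_2^2+2g_1^2$. Using $v_uv_d\le v^2/2$,

$$
\sqrt{m_Nm_E}\le v\sqrt{\frac{3g_2^2+2g_1^2+8\pi^2/\ell}{10}}<112\ {\rm GeV}. \tag{15}
$$

The limit $M_L<110$ GeV found in [1] for the MSSM4 thus holds, almost unchanged, for arbitrary heavy matter and any quark masses.

## V. Concluding Remarks

We have shown that, for given gauge couplings, enlarging a supersymmetric theory never postpones a one-loop Yukawa Landau pole. This leads to the bounds (8), (13) and (15), which hold for arbitrary heavy matter and use no information on decays or Higgs signal strengths. If the theory is perturbative up to the unification scale, a chiral fourth generation must contain a quark lighter than the top quark, and its effect on $M_H$ is limited by (12).

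The bounds refer to running masses at $M_{susy}$. Finite threshold corrections and the conversion to pole masses must be added for a precise comparison with experiment, and the two-loop estimate (7) is not optimal. For the MSSM4 itself the numerical limits of [6,7] are tighter, since its gauge couplings stay well below (4). The restriction on the gauge group is essential, because new gauge interactions do permit larger Yukawa couplings [17].
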